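\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ten}{\otimes}
\newcommand{\hq}{/\!\!/}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\begin{frontmatter}

\title{An asymptotic formula for the homology of iterated loop spaces and mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a simply connected finite complex whose mod $p$ loop space homology grows polynomially, for instance a sphere, a compact Lie group or a homogeneous space. We determine the asymptotic size of the mod $p$ homology of every iterated loop space of $X$, and of every component of the space of maps to $X$ from a finite complex of dimension at least three with nonzero top mod $p$ cohomology. No relation between the dimension of the source and the connectivity of $X$ is assumed. The answer depends on $X$ only through one positive integer, read off from the primitives of $H_*(\Omega X)$.
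\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix a prime $p$. A principal purpose of the homology spectral sequence of a cosimplicial space \cite{anderson,bousfield} is to compute the homology of a mapping space $\Map(K,X)$. Hackney \cite{hackney} showed, at $p=2$, that its products and operations converge to those of the target. However, the spectral sequence itself is only guaranteed to converge when the dimension of $K$ is at most the connectivity of $X$. Outside this range little is known about the homology it was meant to compute, even for the identity component $\Omega^n_0S^m$ of an iterated loop space of a sphere. A closed formula cannot be expected, since the first homology group of that space is $\pi_{n+1}(S^m)\ten\F_p$. We show that the \emph{size} of the homology nevertheless obeys a simple law, for all $n$.

Write $\beta_Z(D)=\sum_{i\le D}\dim H_i(Z;\F_p)$. A simply connected finite complex $X$ is \emph{$\F_p$-elliptic} if $\beta_{\Omega X}$ is bounded by a polynomial. Simply connected homogeneous spaces of compact Lie groups are elliptic at every prime \cite{fht2}. For elliptic $X$, let $P_d$ denote the primitives of degree $d$ and set
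\[ \kappa(X)=\lim_{T\to\infty}\frac{1}{\log_pT}\sum_{d\le T}\dim P_dH_*(\Omega X;\F_p). \]

\begin{thm}\label{T:loops}
Let $X$ be $\F_p$-elliptic, with nonzero reduced mod $p$ homology. Then $\kappa(X)$ is a positive integer, and for every $n\ge2$
\[ \log_p\beta_{\Omega^n_0X}(D)\sim\kappa(X)\,\frac{(\log_pD)^n}{n!}\qquad(D\to\infty). \]
\end{thm}

\begin{thm}\label{T:maps}
Let $X$ be as above, and let $K$ be a connected finite complex of dimension $n\ge3$ with $b=\dim H^n(K;\F_p)>0$. Then every component $M$ of the space of free, or of pointed, maps $K\to X$ satisfies
\[ \log_p\beta_M(D)\sim b\,\kappa(X)\,\frac{(\log_pD)^n}{n!}\qquad(D\to\infty). \]
\end{thm}

We have $\kappa(S^m)=1$ for $m\ge2$. So at $p=2$ the space $\Omega^n_0S^m$ has, for every $m\geq 2$, the same asymptotic size that Serre \cite{serre2} found for $K(\Z/2,n)$. For a Lie group, $\kappa$ can be smaller than the rank. Indeed $H_*(\Omega SU(m))=\F_p[b_1,\dots,b_{m-1}]\subset H_*(BU)$, and the primitives of $H_*(BU)$ are the Newton polynomials $s_j$. Since $s_{pj}=s_j^p$, and $s_j$ involves $b_j$ when $p\nmid j$, we get
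\[ \kappa(SU(m))=m-1-\lfloor (m-1)/p\rfloor. \]

\begin{cor}
Let $X$ and $X'$ be as in Theorem~\ref{T:loops}.
\begin{enumerate}
\item If $n,n'\ge2$ and $\Omega^n_0X$, $\Omega_0^{n'}X'$ have the same mod $p$ Betti numbers, then $n=n'$ and $\kappa(X)=\kappa(X')$. In particular, $X$ admits no analogue of Bott periodicity.
\item If $K$ is a closed connected oriented manifold of dimension at least $3$, then no component of $\Map(K,X)$ has mod $p$ Betti numbers bounded by a polynomial. \qed
\end{enumerate}
\end{cor}

A variant covers classifying spaces of gauge groups (Remark~\ref{R:gauge}). Ellipticity is the correct hypothesis: without it, the iterated loop spaces grow faster than any function of the above kind (Proposition~\ref{P:nonelliptic}). We do not treat general mapping spaces with non-elliptic target, or with a two-dimensional source that has $1$-cells.

\subsection{Notation and Background}

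Homology has coefficients in $k=\F_p$. The Poincar\'e series of a space or graded vector space $Z$ is $\mathcal P_Z(t)$. For $T\ge p$ we put
\[ L=\log_pT,\qquad \lambda_Z(T)=\log_p\mathcal P_Z(e^{-1/T}). \]
We write $Z_j=\Omega^j_0X$, and $\widetilde Z$ for the universal cover of $Z$. Thus $Z_{j+1}=\Omega\widetilde Z_j$.

\subsection{Hopf algebras}

Hopf algebras are graded, connected and of finite type. Primitives and indecomposables are denoted by $P$ and $Q$, and the $p$th power map by $\xi$. We use these facts from \cite{mm}.
\begin{itemize}
\item A Hopf algebra is free over any sub-Hopf algebra.
\item In a bicommutative Hopf algebra, $P\to Q$ is an isomorphism in odd degrees.
\item A bicommutative Hopf algebra is primitively generated exactly when $\xi$ vanishes on the augmentation ideal of its dual. On such Hopf algebras, $P$ is an exact functor to $k[\xi]$-modules, and $Q=P/\xi P$.
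\item (Borel) As an algebra, a commutative Hopf algebra $A$ is a tensor product of algebras $k[x]/(x^h)$. The \emph{height} $h$ is $2$ if $p$ and $|x|$ are odd, and is otherwise a power of $p$ or $\infty$.
\end{itemize}
We call the elements $x$ in the last item \emph{Borel generators}. The elements $x^{p^i}$ with $p^i<h$ are the \emph{simple generators}. Let $g_A(d)=\dim (QA)^d$ and $m_A(d)$ be the numbers of Borel and of simple generators of degree $d$. Then
\begin{equation}\label{E:product}
\mathcal P_A(t)=\prod_d\bigl(1+t^d+\dots+t^{(w_d-1)d}\bigr)^{m_A(d)},
\end{equation}
where $w_d=2$ if $d$ is odd and $w_d=p$ if $d$ is even. By induction on $d$, the series $\mathcal P_A$ determines $m_A$. The $p$th powers form a sub-Hopf algebra $\xi A$, with $m_{\xi A}=m_A-g_A$. The number of Borel generators whose \emph{last} simple generator has degree $d$ is
\[ \ell_A(d)=m_A(d)-m_A(pd)+g_A(pd). \]
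For $A=H^*Z$ we write $m_Z$, $g_Z$ and $\ell_Z$.

\begin{lem}\label{L:exact}
Let $A\subset A'$ be commutative Hopf algebras and let $A''=A'\hq A$. Then $m_{A'}=m_A+m_{A''}$ and $g_{A''}\le g_{A'}\le g_A+g_{A''}$. If $A''$ is finite dimensional, then $g_{A'}(d)=g_A(d)$ for large $d$.
\end{lem}
\begin{proof}
Since $A'$ is free over $A$, we have $\mathcal P_{A'}=\mathcal P_A\mathcal P_{A''}$ and an exact sequence $\Tor_2^{A''}(k,k)\to QA\to QA'\to QA''\to0$.
\end{proof}

\subsection{The spectral sequence of a homotopy fibre}\label{S:ss}

Let $Z$ be a simply connected loop space of finite type. We consider the homotopy fibre $W$ of a loop map $f:Y\to Z$ in two cases:
\begin{itemize}
\item $Y$ is a point, so that $W=\Omega Z$;
\item $Y=Z$ is a double loop space and $f$ is the $q$th power map.
\end{itemize}
The space $W$ is the totalization of the cosimplicial space $[s]\mapsto Y\times Z^s$, whose homology spectral sequence is that of Eilenberg and Moore. An element of bidegree $(s,t)$ has \emph{filtration} $s\ge0$, \emph{internal degree} $t$ and \emph{degree} $t-s$. The differential $d^r$ has bidegree $(r,r-1)$. We need the following standard properties \cite{mooresmith,rector,smith}.
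\begin{enumerate}
\item[(S1)] It is a spectral sequence of bicommutative Hopf algebras, and it converges strongly to $H_*W$.
\item[(S2)] Let $\Gamma\subset H^*Z$ be the Hopf algebra kernel of $f^*$. Then $E^2=B\ten R$, where $B$ lies in filtration $0$ and is dual to $H^*Y\hq\im f^*$, and $R=\Ext_\Gamma(k,k)$.
\item[(S3)] The dual increasing filtration $F_s$ of $H^*W$ is multiplicative, and each $F_s$ is closed under Steenrod operations. In particular $\xi F_s\subset F_s$.
\end{enumerate}
The Hopf algebra $R$ is primitively generated. A Borel generator $x$ of $\Gamma$, of height $h$, contributes a tensor factor whose primitives have a basis in the following bidegrees, with $a\ge0$:
\begin{equation}\label{E:table}
\begin{array}{lll}
h=2:& k[\sigma x], & (p^a,\ p^a|x|);\\
2<h<\infty:\quad& \Lambda[\sigma x]\ten k[\varphi x],\quad & (1,|x|)\text{ and }(2p^a,\ p^ah|x|);\\
h=\infty:& \Lambda[\sigma x], & (1,|x|).
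\end{array}
\end{equation}
Observe that the primitives of filtration at least $2$ have even degree, and that $\xi$ is injective on them.

\subsection{Elliptic spaces}\label{S:elliptic}

We use two results of F\'elix, Halperin and Thomas \cite{fht1,fht2}, which rest on the depth theorem of \cite{fhlt}. Let $X$ be a simply connected finite complex and let $H=H_*(\Omega X)$.
\begin{enumerate}
\item[(F1)] If $X$ is $\F_p$-elliptic, then $H$ has a finitely generated central sub-Hopf algebra $H'$ with $H\hq H'$ finite dimensional. (See \cite[Section 4]{jm} for this formulation.)
\item[(F2)] Otherwise there is $c>1$ with $\beta_{\Omega X}(D)\ge c^{\sqrt D}$ for arbitrarily large $D$.
\end{enumerate}
Statement (F2) is needed only for Proposition~\ref{P:nonelliptic}.

\section{Main Theorem and Outline of Proof}

From now on $X$ is $\F_p$-elliptic, unless we say otherwise, and $\kappa=\kappa(X)$. We prove a statement about Poincar\'e series, which includes an error term.

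\begin{thm}\label{T:main}
\begin{enumerate}
\item For $n\ge2$ we have $\lambda_{\Omega^n_0X}(T)=\kappa L^n/n!+O(L^{n-1})$.
\item Let $K$ be a connected finite complex of dimension $n\ge3$, and let $M$ be a component of $\Map(K,X)$ or of $\Map_*(K,X)$. Then
\[ \lambda_M(T)=\dim H^n(K)\cdot\kappa L^n/n!+O(L^{n-1}). \]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{T:loops} and \ref{T:maps}]
The assertion about $\kappa$ is part of Lemma~\ref{L:first}. Suppose that $\lambda_Z(T)=cL^n+O(L^{n-1})$ with $c>0$. The upper bound for $\beta_Z$ follows from $\beta_Z(D)\le e\,\mathcal P_Z(e^{-1/D})$. For the lower bound, use
\[ \mathcal P_Z(e^{-1/T})\le\beta_Z(D)+e^{-D/2T}\,\mathcal P_Z(e^{-1/2T}) \]
with $T=D/(\log D)^{n+1}$. The last term tends to $0$, and $\log T\sim\log D$.
\end{proof}

Here is the plan. We loop one step at a time and pass to the universal cover before each step, so that every spectral sequence we use converges. By \eqref{E:table}, a generator of $H^*Z$ of finite height yields an infinite family of potential simple generators of $H^*\Omega Z$, with degrees in geometric progression. Counting these gives the upper bound. For the lower bound there are two dangers. A differential may cut a family short, and multiplicative extensions may join its members into a single generator of infinite height, which would yield no family at the next step.

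We deal with the first danger by looking at $p$-adic expansions. At the $n$th step, the degree of every generator is a sum of $n$ terms $cp^e$ with bounded coefficients. For almost all generators the $n$ exponents are far apart, and we call such degrees \emph{generic} (section~\ref{S:generic}). Theorem~\ref{T:structure} describes all possible differentials. It shows that a differential hitting a generic family would start in an internal degree that needs $n+1$ terms, and there is no generator in such a degree.

The second danger is removed by the operations in the spectral sequence. By (S3) a $p$th power in cohomology cannot raise filtration, whereas successive members of a family have filtrations that grow by a factor of $p$ (section~\ref{S:fibre}). In section~\ref{S:completion} we show that only the cells of $K$ in the top two dimensions affect the leading term for a mapping space. Two technical proofs are postponed to sections~\ref{S:Pstructure} and \ref{S:Pcovers}.

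\subsection{A note on earlier work}

Measuring a space by the singularity of its Poincar\'e series at $t=1$ is an idea of Serre \cite{serre2}. Complete calculations are available for $\Omega^n\Sigma^nY$ \cite{clm} and for spaces of maps from a manifold to a sphere of high dimension, under a parity condition at odd primes \cite{bct}. There are also calculations in special cases such as $\Omega^{m+1}S^m$ \cite{hunter} and $\Omega^2SU(m)$ \cite{ravenel}. The closest general result we know is an upper bound of Levi \cite{levi}, of the same hyper-polynomial type, for spaces built from finitely many loop spaces of spheres. We assume no such resolution, and our main point is the matching lower bound.

The shape of the differentials in Theorem~\ref{T:structure} is familiar from work of Clark \cite{clark} and of Moore and Smith \cite{mooresmith}; we prove the form that we need. Jones and McCleary \cite{jm} used (F1) to study the free loop space, which is the case $K=S^1$.

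\section{The First Loop Space, and Covers}

\begin{lem}\label{L:first}
Let $A=H^*(\Omega X)$, and let $N$ range over the positive integers prime to $p$.
\begin{enumerate}
\item Every element of $A$ of positive degree is nilpotent.
\item For all but finitely many $N$, we have $m_A(Np^j)=0$ for every $j$.
\item For each $N$, the numbers $m_A(Np^j)$ and $g_A(Np^j)$ are eventually constant in $j$.
\end{enumerate}
Let $\kappa_N$ be the eventual value of $g_A(Np^j)$. Then $\kappa=\sum_N\kappa_N$, and $\kappa_N=0$ if $p$ and $N$ are odd. If $X$ has nonzero reduced homology, then $\kappa\ge1$.
\end{lem}
\begin{proof}
Take $H'\subset H$ as in (F1); then $H$ is finitely generated. The dual of $\xi:A\to A$ is an algebra endomorphism of $H$ which divides degrees by $p$. Some iterate of it kills the generators, and hence the augmentation ideal. This proves (1).

We have $\mathcal P_A=\mathcal P_{H'}\mathcal P_{H\hq H'}$. Here $H'$ is a finitely generated commutative Hopf algebra, and $H\hq H'$ is dual to a finite dimensional one. So \eqref{E:product} gives the assertions about $m_A$.

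Next, $g_A(d)=\dim P_dH$. This equals $\dim P_dH'$ for large $d$, because a primitive which maps to zero in $H\hq H'$ lies in $H'$. The noetherian algebra $H'$ is free over the sub-Hopf algebra generated by $PH'$, so the latter is finitely generated. Hence $PH'$ is a finitely generated graded $k[\xi]$-module, that is, the sum of a finite dimensional module and a free one. The free generators have even degree if $p$ is odd. This gives the assertions about $g_A$ and $\kappa_N$.

Finally, if $X$ has nonzero reduced homology then $A$ is infinite dimensional \cite{serre1}. By (1) it has infinitely many generators, so $\kappa\ge1$.
\end{proof}

Let $Z$ be a connected loop space of finite type, and let $I\subset H^*Z$ be the image of $H^*(B\pi_1Z)$. A theorem of Browder \cite{browder} says that the image of $H^*Z\to H^*\widetilde Z$ is $H^*Z\hq I$, and that $H^*\widetilde Z$ is a finitely generated module over this image. The algebra $I$ is finitely generated, and its simple generators lie in degrees $1$ and $2p^j$. Two applications of Lemma~\ref{L:exact} give the following.

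\begin{lem}\label{L:cover}
There is a constant $c(Z)$ such that, for $d>c(Z)$,
\[ m_{\widetilde Z}(d)\le m_Z(d)\qquad\text{and}\qquad g_{\widetilde Z}(d)\le g_Z(d), \]
with equality in both when $m_I(d)=0$. Moreover, $\lambda_{\widetilde Z}=\lambda_Z+O(L)$. \qed
\end{lem}

For $Z=\Omega X$ the algebra $I$ is finite dimensional, by Lemma~\ref{L:first}(1). In that case we take $c(Z)$ to exceed its top degree.

\section{Generic Degrees}\label{S:generic}

Fix $n_0\ge2$; we will study $Z_n$ for $n\le n_0$. Choose an integer $C\ge2$ which exceeds $c(Z_1),\dots,c(Z_{n_0})$ and the finitely many exceptional $N$ of Lemma~\ref{L:first}(2). Then choose $G$ so that the sequences in Lemma~\ref{L:first}(3) are constant for $j\ge G$, and so that
\[ p^{G-1}>2n_0C. \]
Let $S_n$ be the set of integers of the form $c_1p^{e_1}+\dots+c_np^{e_n}$ with $e_i\ge0$, $c_i\in\Z$ and $|c_i|\le C$. It contains $S_{n-1}$ and is closed under multiplication by $p$.

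\begin{defn}
Suppose that $\kappa_N>0$. The \emph{$1$-generic integers of type $N$} are the numbers $Np^a$ with $a\ge G$. The \emph{$(n+1)$-generic integers of type $N$} are the numbers
\[ p^a(pd-2),\qquad a\ge G,\quad d\text{ an $n$-generic integer of type }N. \]
\end{defn}

An $n$-generic integer has the form
\[ Np^{e_1}-2p^{e_2}-\dots-2p^{e_n},\qquad e_i\ge e_{i+1}+G,\quad e_n\ge G. \]
It is even and larger than $C$, and it remains $n$-generic after multiplication by $p$. The successive exponents $a_1,\dots,a_n\ge G$ in the definition, and the type, can be recovered by taking $p$-adic valuations. The integer lies between two constant multiples of $p^{a_1+\dots+a_n}$. Therefore
\begin{equation}\label{E:count}
\#\{d\le T:\ d\text{ is $n$-generic of type }N\}=L^n/n!+O(L^{n-1}).
\end{equation}

\begin{lem}[Isolation]\label{L:isolation}
Let $d$ be $n$-generic, where $n\le n_0$. Then $d\notin S_{n-1}$. If $a\ge0$, $y\in S_n$ and $|y-p^ad|\le2p^a$, then $y=p^ad$.
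\end{lem}
\begin{proof}
For an integer $y$, let $J(y)$ be the set of $j\ge1$ such that $y/p^j$ is at distance at least $1/(2p)$ from $\Z$.

Suppose that $y=\sum_{i\le\nu}c_ip^{f_i}\in S_\nu$ with $\nu\le n_0$. If no $i$ satisfies $f_i<j<f_i+G$, then $y/p^j$ is within $n_0Cp^{-G}<1/(2p)$ of an integer. So $J(y)$ is covered by $\nu$ intervals of $G-1$ integers each. In particular it cannot contain $\nu+1$ elements with mutual distances at least $G-1$.

Now let $y=p^ad+\rho$ with $|\rho|\le2p^a$. Write $y=w_1+\dots+w_n+w_{n+1}$, where
\[ w_1=Np^{e_1+a},\qquad w_i=-2p^{e_i+a}\quad(2\le i\le n),\qquad w_{n+1}=\rho. \]
For $w_i\ne0$, let $v_i$ be its $p$-adic valuation. The terms before $w_i$ are divisible by $p^{v_i+1}$. The terms after $w_i$ have a sum of absolute value at most $2np^{v_i-G}\le p^{v_i}/2$. Hence $v_i+1\in J(y)$. The $v_i$ have mutual distances at least $G-1$, and there are $n$ of them if $\rho=0$ and $n+1$ otherwise. Both claims follow.
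\end{proof}

\begin{defn}
A commutative Hopf algebra $A$ has \emph{level $n$} if $m_A$ vanishes outside $S_n$ and the following holds.
\begin{itemize}
\item If $n=1$: $\sum_{d\le T}g_A(d)\le\kappa L+O(1)$, and $\ell_A(d)=\kappa_N$ for every $1$-generic $d$ of type $N$.
\item If $n\ge2$: $\sum_{d\le T}m_A(d)\le\kappa L^n/n!+O(L^{n-1})$, and $m_A(d)=g_A(d)=\kappa_N$ for every $n$-generic $d$ of type $N$.
\end{itemize}
A space has level $n$ if its cohomology does.
\end{defn}

In both cases, level $n$ implies that
\begin{equation}\label{E:level}
\sum_{d\le T}g_A(d)\le\kappa L^n/n!+O(L^{n-1})\quad\text{and}\quad \ell_A(d)=\kappa_N
\end{equation}
for all $n$-generic $d$ of type $N$.

\begin{lem}\label{L:start}
The space $Z_1$ has level $1$. If $n\le n_0$ and $Z_n$ has level $n$, then so does $\widetilde Z_n$.
\end{lem}
\begin{proof}
The first statement is Lemma~\ref{L:first}. For the second, Lemma~\ref{L:cover} gives the upper bounds and the condition on the support, because $1,\dots,C\in S_1$. It also shows that $m$ and $g$ are unchanged in an $n$-generic degree $d$, provided that $m_I(d)=0$. For $n=1$ this holds because $d>C$. For $n\ge2$ it holds because $m_I$ is supported in $S_1$, while $d\notin S_{n-1}$.
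\end{proof}

\begin{lem}\label{L:series}
Let $A$ be a commutative Hopf algebra.
\begin{enumerate}
\item If $\sum_{d\le T}m_A(d)\le cL^n+O(L^{n-1})$, then $\lambda_A\le cL^n+O(L^{n-1})$.
\item If $m_A(d)\ge\kappa_N$ for all $n$-generic $d$ of each type $N$, then $\lambda_A\ge\kappa L^n/n!-O(L^{n-1})$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\phi(x)=\log_p(1+e^{-x}+\dots+e^{-(p-1)x})$. This function decreases from $1$ to $0$, and $|\phi'(x)|=O(e^{-x})$. By \eqref{E:product}, a simple generator of degree $d$ contributes at most $\phi(d/T)$ to $\lambda_A(T)$, and exactly this much if $d$ is even. For a multiset of degrees with counting function $s$,
\[ \sum_d\phi(d/T)=\int_0^\infty s(Tx)\,|\phi'(x)|\,dx. \]
Now use $\log_p(Tx)=L+\log_px$, the convergence of $\int_0^\infty(1+|\log x|)^ne^{-x}dx$, and, for (2), the count \eqref{E:count}.
\end{proof}

\section{Passing to a Homotopy Fibre}\label{S:fibre}

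We return to the spectral sequence of section~\ref{S:ss}. The following theorem is proved in section~\ref{S:Pstructure}.

\begin{thm}\label{T:structure}
For $2\le r\le\infty$ we have $E^r=B_r\ten R_r$, where $B_r\subset B$, and $R_r$ is primitively generated by elements of positive filtration. For finite $r$,
\[ PR_{r+1}=P'_r\big/\operatorname{span}\{\xi^jz:\ z\in\Xi_r,\ j\ge0\}. \]
Here $P'_r\subset PR_r$ contains every primitive of even degree, and $\Xi_r$ is spanned by elements $d^ru$, where $u\in E^r$ is a primitive of filtration $0$ or $1$.
\end{thm}

\begin{prop}\label{P:survive}
Suppose that $\Gamma$ has level $n<n_0$ and that $m_Y$ vanishes outside $S_n$. Let $d$ be $n$-generic of type $N$, let $a\ge0$, and put $D=p^a(pd-2)$. Then the primitives of $R_\infty$ of degree $D$ form a space of dimension $\kappa_N$, concentrated in filtration $2p^a$.
\end{prop}
\begin{proof}
By \eqref{E:table}, every primitive of $R$ has internal degree in $S_n$. The same is true of the primitives of $B$, because the dual of $B$ is a quotient of $H^*Y$. By Theorem~\ref{T:structure}, it is then true on every page.

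Consider a primitive of $R$ of bidegree $(s,t)$ with $t-s=D$. By \eqref{E:table}, $s$ is $p^i$ or $2p^i$ for some $i$ with $p^i\mid t$. Hence $p^i\mid D$, which forces $p^i\le2p^a$. Therefore
\[ |t-p^{a+1}d|=|s-2p^a|\le2p^a, \]
and Lemma~\ref{L:isolation} gives $(s,t)=(2p^a,p^{a+1}d)$. Again by \eqref{E:table}, this bidegree contains one basic primitive for each Borel generator of $\Gamma$ whose last simple generator has degree $d$. (For $p=2$ this includes generators of height $2$.) By \eqref{E:level} there are $\kappa_N$ of them.

These primitives have even degree. By Theorem~\ref{T:structure}, they all survive unless some $\Xi_r$ is nonzero in a bidegree $(2p^i,p^{i+1}d)$ with $0\le i\le a$. In that case $E^r$ has a nonzero primitive of internal degree $p^{i+1}d-(r-1)$, where $1\le r-1<2p^i$. This number would lie in $S_n$, contrary to Lemma~\ref{L:isolation}.
\end{proof}

\begin{prop}\label{P:loop}
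If $Z$ is a simply connected loop space of level $n<n_0$, then $\Omega Z$ has level $n+1$.
\end{prop}
\begin{proof}
Here $Y$ is a point, $\Gamma=H^*Z$ and $E^\infty=R_\infty$. As $R_\infty$ is primitively generated, its dual has trivial $p$th powers. So the Borel generators of the dual are its simple generators, and they are dual to a basis of $PR_\infty$. Since $m$ depends only on the Poincar\'e series,
\[ m_{\Omega Z}(D)=\dim P_DR_\infty\le\dim P_DR. \]
By \eqref{E:table}, $m_{\Omega Z}$ is supported in $S_{n+1}$.

A Borel generator $x$ of $H^*Z$ has $|x|\ge2$. It contributes at most $\log_p(2T/|x|)+2$ primitives of degree at most $T$, and none if $|x|>2T$. Summation by parts and \eqref{E:level} give
\[ \sum_{D\le T}m_{\Omega Z}(D)\le\kappa L^{n+1}/(n+1)!+O(L^n). \]

Let $D=p^a(pd-2)$ be $(n+1)$-generic of type $N$. Proposition~\ref{P:survive} gives $m_{\Omega Z}(D)=\kappa_N$. It remains to show that $g_{\Omega Z}(D)=m_{\Omega Z}(D)$.

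Lift the generators of the dual of $R_\infty$ to elements $z_i\in H^*\Omega Z$, of filtrations $s_i\ge1$. Consider the monomials in the $z_i$ with exponents less than $p$, and at most $1$ on generators of odd degree. They form a basis of $H^*\Omega Z$, and those of filtration at most $s$ span $F_s$. By (S3), we can write
\begin{equation}\label{E:relations}
z_i^p=r_i,
\end{equation}
where $r_i$ is a combination of basic monomials of filtration at most $s_i$. Replacing $z_i^p$ by $r_i$ lowers the filtration of a monomial, so this rewriting terminates. Hence the relations \eqref{E:relations} present $H^*\Omega Z$ as a graded commutative algebra.

It follows that the indecomposables of degree $D$ are spanned by the $z_i$ of degree $D$, subject only to the linear parts of the $r_j$ with $|z_j|=D/p$. By Proposition~\ref{P:survive}, applied with $a$ and with $a-1$, we have $s_i=2p^a$ and $s_j=2p^{a-1}$ for these generators. So $z_i$ does not occur in $r_j$, and the linear parts vanish.
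\end{proof}

\begin{prop}\label{P:power}
Let $Z$ be a simply connected double loop space of level $n$, where $2\le n<n_0$. Let $W$ be the homotopy fibre of its $q$th power map, where $p\mid q$. Then
\[ \lambda_W=\kappa L^{n+1}/(n+1)!+O(L^n). \]
\end{prop}
\begin{proof}
The Serre spectral sequence of $\Omega Z\to W\to Z$ gives $\lambda_W\le\lambda_Z+\lambda_{\Omega Z}$. So the upper bound follows from Proposition~\ref{P:loop} and Lemma~\ref{L:series}.

For the lower bound, put $A=H^*Z$. The $p$-fold coproduct of $A$ is invariant under cyclic permutation, so its composite with the $p$-fold product takes values in $\xi A$. Hence the image $A\hq\Gamma$ of $f^*$ is isomorphic to a sub-Hopf algebra of $\xi A$. If $d$ is $n$-generic, then $m_{\xi A}(d)=m_A(d)-g_A(d)=0$, and so $m_{A\hq\Gamma}(d)=0$. Lemma~\ref{L:exact} now gives
\[ \kappa_N=g_A(d)\le g_\Gamma(d)\le m_\Gamma(d)=m_A(d)=\kappa_N. \]
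Also $m_\Gamma\le m_A$ in all degrees, so $\Gamma$ has level $n$. Since $\lambda_W\ge\lambda_{R_\infty}$, the lower bound follows from Proposition~\ref{P:survive} and Lemma~\ref{L:series}(2), applied to the dual of $R_\infty$.
\end{proof}

\section{Completion of the Proof of Theorem~\ref{T:main}}\label{S:completion}

By Lemma~\ref{L:start} and Proposition~\ref{P:loop}, the spaces $Z_n$ and $\widetilde Z_n$ have level $n$ for all $n\le n_0$. As $n_0$ was arbitrary, Lemma~\ref{L:series} proves part (1) of Theorem~\ref{T:main}. Note also that $\lambda_{Z_1}=O(L)$, by ellipticity.

For part (2), we may assume that $K$ has a single vertex and pointed attaching maps. Let $f:K\to X$ be a pointed map. For $0\le j\le n-2$, let $M_j$ be the component of $f$ in the space of maps which agree with $f$ on the $j$-skeleton $K^{(j)}$. Thus $M_0$ is a component of $\Map_*(K,X)$.

Write $U\approx V$ if there is a constant $c$ such that
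\[ \lambda_U(T)\le\lambda_V(cT)+O(L^{n-1})\quad\text{and}\quad\lambda_V(T)\le\lambda_U(cT)+O(L^{n-1}). \]
This is an equivalence relation, and it preserves the formula to be proved. Suppose that $U\to V\to Z$ is a fibration with $Z$ simply connected. The Serre spectral sequences of this fibration and of $\Omega Z\to U\to V$ have untwisted coefficients, and they give
\begin{equation}\label{E:serre}
\lambda_V\le\lambda_U+\lambda_Z,\qquad\lambda_U\le\lambda_V+\lambda_{\Omega Z}.
\end{equation}
To deal with fundamental groups we need one more fact, which is proved in section~\ref{S:Pcovers}.

\begin{prop}\label{P:covers}
If $M'\to M_j$ is a connected regular covering with finitely generated abelian deck group, then $M'\approx M_j$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
Evaluation at the vertex and \eqref{E:serre} show that the component of $f$ in $\Map(K,X)$ is $\approx M_0$.

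Let $1\le j\le n-2$, and let $c_j$ be the number of $j$-cells. Restriction to these cells is a fibration from $M_{j-1}$ to a space equivalent to $(Z_j)^{c_j}$. Pull back the universal cover of the base, and let $M'$ be a component of the result. Then $M'\to M_{j-1}$ is a finitely generated abelian covering, and there is a fibration
\[ M_j\to M'\to(\widetilde Z_j)^{c_j}. \]
Both $\lambda_{\widetilde Z_j}$ and $\lambda_{Z_{j+1}}$ are $O(L^{n-1})$. So \eqref{E:serre} and Proposition~\ref{P:covers} give $M_j\approx M'\approx M_{j-1}$. It therefore suffices to treat $M_{n-2}$.

Put $A=K^{(n-1)}$, and let $\nu:A\to A\vee\bigvee S^{n-1}$ pinch a sphere off each $(n-1)$-cell. The map $u\mapsto(f\vee u)\nu$ identifies $(\Omega^{n-1}X)^{c_{n-1}}$, up to homotopy, with the space of extensions of $f|K^{(n-2)}$ over $A$. Let $\alpha_i$ be the attaching maps of the $n$-cells. The space of extensions over $K$ is the homotopy fibre of
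\[ o:(\Omega^{n-1}X)^{c_{n-1}}\to(\Omega^{n-1}X)^{c_n},\qquad u\mapsto\bigl((f\vee u)\nu\alpha_i\bigr)_i. \]
Since $n-1\ge2$,
\[ \pi_{n-1}\Bigl(A\vee\bigvee S^{n-1}\Bigr)=\pi_{n-1}(A)\oplus\Z[\pi_1A]^{c_{n-1}}. \]
The first coordinate of $\nu\alpha_i$ is $\alpha_i$, and the augmentations of the others are the incidence numbers of the $i$th cell. Now $f\alpha_i$ is null-homotopic, and so is the image under $f$ of any loop in $A$. These null-homotopies do not depend on $u$. Hence $o$ is homotopic to the map defined, using loop addition, by the matrix of the cellular coboundary $C^{n-1}(K;\Z)\to C^n(K;\Z)$.

Put this matrix in Smith normal form, with nonzero diagonal entries $q_1,\dots,q_r$. Then
\[ M_{n-2}\simeq(Z_{n-1})^{c_{n-1}-r}\times(Z_n)^{c_n-r}\times\prod_{i=1}^rW(q_i), \]
where $W(q)$ is the identity component of the homotopy fibre of the $q$th power map of $\Omega^{n-1}X$. The fibre $W$ of the $q$th power map of $\widetilde Z_{n-1}$ is a connected cover of $W(q)$. Both are loop spaces, so $\lambda_{W(q)}=\lambda_W+O(L)$ by Lemma~\ref{L:cover}. If $p\nmid q$, then $W$ has trivial reduced mod $p$ homology. If $p\mid q$, then Proposition~\ref{P:power} applies.

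Thus each factor $Z_n$, and each factor $W(q_i)$ with $p\mid q_i$, contributes $\kappa L^n/n!+O(L^{n-1})$ to $\lambda$. All other factors contribute $O(L^{n-1})$. The number of factors of the first two kinds is $\dim H^n(K)$.
\end{proof}

\begin{rem}\label{R:gauge}
Let $\mathsf G$ be a simply connected compact Lie group and let $n=\dim K\ge4$. The argument of this section applies to the target $B\mathsf G$, since $\lambda_{B\mathsf G}=O(L)$ and $\Omega^jB\mathsf G\simeq\Omega^{j-1}\mathsf G$. Every exponent of $L$ drops by one. So each component $M$ of $\Map(K,B\mathsf G)$, that is, the classifying space of each gauge group over $K$, satisfies
\[ \lambda_M=\dim H^n(K)\cdot\kappa(\mathsf G)\,L^{n-1}/(n-1)!+O(L^{n-2}). \]
\end{rem}

\begin{prop}\label{P:nonelliptic}
Let $X$ be a simply connected finite complex. If $\lambda_{\Omega^n_0X}=O(L^a)$ for some $n\ge2$ and some $a\geq 0$, then $X$ is $\F_p$-elliptic.
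\end{prop}
\begin{proof}
For $j\ge1$ the Hopf algebra $H_*Z_{j+1}$ is commutative, and there is a bar spectral sequence
\[ \Tor^{H_*Z_{j+1}}(k,k)\Rightarrow H_*\widetilde Z_j. \]
Put $t=e^{-1/T}$. A Borel generator of degree $d$ contributes a factor of at most $(1+t^d)/(1-t^d)$ to the Poincar\'e series of the $\Tor$ group. The logarithm of this factor is $O(L)\,t^d$, uniformly in $d$. The same generator contributes at least $t^d/2$ to $\log\mathcal P_{Z_{j+1}}(t)$. With Lemma~\ref{L:cover}, this gives $\lambda_{Z_j}\le O(L)(\lambda_{Z_{j+1}}+1)$. Hence $\lambda_{\Omega X}=O(L^{a+n-1})$, and (F2) shows that $X$ is elliptic.
\end{proof}

\section{Proof of Theorem~\ref{T:structure}}\label{S:Pstructure}

We argue by induction on $r$, adding two statements to the hypothesis:
\begin{enumerate}
\item[(a)] the primitives of $R_r$ of filtration at least $2$ have even degree;
\item[(b)] $\xi$ is injective on the primitives of $R_r$ of filtration at least $r$.
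\end{enumerate}
Both hold for $r=2$, by \eqref{E:table}. Fix $r$, and write $E=E^r$ and $d=d^r$. Let $\pi:E\to R_r$ be the projection, and write $\Delta x=\sum x'\ten x''$. The idea is to identify $(E,d)$ with a Koszul complex.

\smallskip\noindent\emph{A formula for the differential.}
Let $x\in B_r$. Since $d$ is a coderivation which raises filtration, $\pi dx$ is primitive and $dx=\sum(\pi dx')\,x''$. Since $d$ is a derivation, $\pi d$ vanishes on the decomposables of $B_r$. Moreover, $d$ maps $PR_r$ to itself and kills $p$th powers. So $\pi d$ on $B_r$ and $d$ on $PR_r$ together define a linear map
\[ \tau:QE=QB_r\oplus QR_r\to PR_r. \]
We then have $dx=\sum\tau(x')\,x''$ for all $x\in E$, because both sides are derivations and they agree on generators.

Let $\Xi_r$ be the image of $\tau$, choose a bihomogeneous basis $\{z_i\}$ for it, and write $\tau=\sum_if_i(-)z_i$. Each $z_i$ has filtration at least $r$, so it has even degree by (a). Hence the $f_i$ are linearly independent functionals on the odd part of $QE$. By (a), this odd part lies in filtrations $0$ and $1$. We can therefore choose odd primitives $u_i$, of filtration $0$ or $1$, with $f_i(u_j)=\delta_{ij}$. Then $du_i=z_i$, and $z_i$ has filtration $r$ or $r+1$.

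No power of $p$ times $r$ equals a power of $p$ times $r+1$. Together with (b), this shows that the elements $\xi^jz_i$ are linearly independent. So the $z_i$ generate a polynomial sub-Hopf algebra $k[z]$.

Let $\partial_i$ be the derivation $x\mapsto\sum f_i(x')x''$. Then
\[ d=\sum_iz_i\partial_i,\qquad\partial_iz_j=0,\qquad\partial_iu_j=\delta_{ij}. \]
The $\partial_i$ anticommute, because the dual of $E$ is commutative.

We claim that $\partial_i^2=0$. This is automatic for odd $p$. For $p=2$ we have $d^2=\sum_i z_i^2\partial_i^2$, and $\partial_i^2$ is convolution with $f_i^2$. Suppose that some $f_i^2$ is nonzero, and take $x$ of least degree on which one of them does not vanish. Then $d^2x=\sum_if_i^2(x)z_i^2\ne0$, which is a contradiction.

\smallskip\noindent\emph{The homology.}
Let $E'=\bigcap_i\ker\partial_i$. It is the sub-Hopf algebra dual to the quotient of the dual of $E$ by the primitives $f_i$, and it contains $k[z]$. The relations above give $E=\ker\partial_i\oplus u_i\ker\partial_i$ for each $i$. It follows that $E$ is a free $E'$-module on the square-free monomials in the $u_i$, and that $(E,d)$ is the Koszul complex of the sequence $(z_i)$ in $E'$. Since $E'$ is free over $k[z]$,
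\[ E^{r+1}=E'\hq k[z]. \]

Each $f_i$ is supported either on $QB_r$ or on $QR_r$. Hence $E'=B_{r+1}\ten R'$, where $B_{r+1}=E'\cap B_r$ and $R'=E'\cap R_r$. The Hopf algebra $R'$ is primitively generated, and $P'_r=PR'$ is the common kernel of the $f_i$ on $PR_r$. This kernel contains all the even primitives. Put $R_{r+1}=R'\hq k[z]$. It is primitively generated, and its primitives are as stated in the theorem.

Statement (a) passes to subquotients. For (b), let $s\ge r+1$. Then $ps>r+1$, so the span of the $\xi^jz_i$ in filtration $ps$ is the image under $\xi$ of their span in filtration $s$. Thus $\xi$ remains injective in filtration $s$ after passing to the quotient. This completes the induction.

Finally, $E^2$ is finite dimensional in each degree. So the spectral sequence stabilizes in each degree, and the case $r=\infty$ follows. \qed

\section{Proof of Proposition~\ref{P:covers}}\label{S:Pcovers}

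Restricting maps to successive skeleta gives, up to homotopy, a tower
\[ M_j=E_h\to E_{h-1}\to\dots\to E_0=*, \]
in which each $E_l$ is a component of a principal bundle over $E_{l-1}$. The structure groups are topological groups equivalent to finite products of iterated loop spaces of $X$.

\begin{lem}
Let $E'\to E_l$ be a connected covering and let $\gamma$ be a deck transformation. Then $(\gamma_*-1)^{(i+1)^l}=0$ on $H_i(E')$.
\end{lem}
\begin{proof}
We use induction on $l$; the case $l=0$ is trivial. Let $\mathcal G$ be the identity component of the structure group at stage $l$. Then $E_l/\mathcal G$ is a connected cover of $E_{l-1}$. The action of $\mathcal G$ on $E_l$ lifts to a free action on $E'$ of a connected covering group $\mathcal G'$, and this action commutes with $\gamma$. The quotient $E'/\mathcal G'$ is a connected cover of $E_{l-1}$, on which $\gamma$ induces a deck transformation $\bar\gamma$.

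Since $\mathcal G'$ is connected, $\gamma$ acts as $\bar\gamma_*\ten1$ on the term $H_*(E'/\mathcal G')\ten H_*(\mathcal G')$ of the Serre spectral sequence. The Serre filtration of $H_i(E')$ has $i+1$ quotients, and the claim follows.
\end{proof}

Factor $M'\to M_j$ as a finite composite of coverings $E''\to E'$, each with a cyclic deck group $\langle\gamma\rangle$ of infinite or prime order. By the lemma, $\gamma$ acts unipotently on homology. There are three cases.
\begin{itemize}
\item If $\gamma$ has infinite order, the Wang sequence embeds the cokernel of $\gamma_*-1$ on $H_i(E'')$ in $H_i(E')$. Hence $\dim H_i(E'')\le(i+1)^h\dim H_i(E')$. It also gives $\mathcal P_{E'}\le(1+t)\mathcal P_{E''}$.
\item If $\gamma$ has order $p$, filtering the regular representation by trivial modules gives $\mathcal P_{E''}\le p\,\mathcal P_{E'}$. The Cartan--Leray spectral sequence gives $\mathcal P_{E'}\le\mathcal P_{E''}/(1-t)$.
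\item If $\gamma$ has prime order different from $p$, then $\gamma_*=1$ and $H_*(E'')\cong H_*(E')$.
\end{itemize}
Since $(i+1)^he^{-i/2T}=O(T^h)$ uniformly in $i$, in every case
\[ \lambda_{E''}(T)\le\lambda_{E'}(2T)+O(L)\qquad\text{and}\qquad\lambda_{E'}(T)\le\lambda_{E''}(T)+O(L). \]
Therefore $M'\approx M_j$. \qed

\end{document}
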